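\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\as{\alpha_s}
\def\nf{n_f}
\def\w{\omega}

\title{A fragmentation-based resummation of heavy quark spectra and multiplicities at next-to-next-to-double-logarithmic accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heavy quarks produced by gluon splitting are described by perturbative fragmentation functions. This description fails at small energy fraction $x$, even with next-to-next-to-leading logarithmic evolution, and gives a divergent number of heavy quarks. In this work we extend it down to the kinematic limit. We show that collinear and soft factorisation together fix the three highest towers of double logarithms to all orders. We resum these towers, for quark and gluon jets, with three linear equations whose coefficients and initial conditions are given explicitly. The first moment is finite and yields the heavy quark multiplicity in closed form, including its normalisation and all terms $\as^n\ln^{2n-3}(Q^2/m^2)$. This is one logarithmic order beyond existing calculations. We also obtain the leading small-$x$ terms of the $\overline{\rm MS}$ gluon initial condition to all orders.
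\end{abstract}

\section{Introduction}

Gluon splitting is an important source of bottom and charm quarks at high-energy colliders. It involves two scales, the quark mass $m$ and the hard scale $Q$, and hence powers of $L=\ln(Q^2/m^2)$. At fixed energy fraction $x$ of the heavy quark, each power of $\as$ brings at most one power of $L$. These terms are resummed by the DGLAP evolution of perturbative fragmentation functions (FFs)~\cite{MeleNason}, whose initial conditions are known to order $\as^2$~\cite{MM,Mitov}.

Ridolfi, Ubiali and Zaro~\cite{RUZ} evolved these FFs at leading, next-to-leading and next-to-next-to-leading logarithmic (LL, NLL, NNLL) accuracy. They found that low-order truncations describe the gluon FF poorly, mainly because of radiation from the parent gluon. The same radiation limits their resummed result, since it produces powers of $\ln x$ that fixed-order kernels do not control. The FF becomes unstable at small $x$, and its first moment, which should count the heavy quarks in the jet, diverges. With a kinematic cut-off they obtained a finite moment, but its leading logarithm at order $\as^p$ is too large by a factor $2^{p-1}$. They left small-$x$ resummation as an open task. Subsequent studies have improved the large-$x$ region~\cite{MRUZ,BCS} and completed the two-loop threshold matching conditions~\cite{NNLOmatch}.

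The heavy quark multiplicity has also been studied without FFs. It contains double-logarithmic (DL) terms $\as^nL^{2n-1}$~\cite{MuellerNason,ManganoNason}. The next-to-double-logarithmic (NDL) terms $\as^nL^{2n-2}$ were resummed for $e^+e^-$ annihilation in Refs.~\cite{Seymour,MillerSeymour}, and the order $\as^2$ is known exactly~\cite{Hoang}. To our knowledge, NDL is still the highest all-order accuracy available for this quantity. The next tower (NNDL) has been resummed for subjet multiplicities with massless partons~\cite{Lund}, whereas their extension to massive quarks stands at NDL~\cite{showers}.

Much more is known for light hadrons. The three highest small-$x$ logarithms of the timelike splitting and coefficient functions have been resummed~\cite{Vogt,KVY}. Their singularities have been interpreted as a mixing of DGLAP and BFKL operators~\cite{CCSZ}, and this has recently been used to compute the growth rate of the multiplicity through four subleading orders~\cite{Wang1,Wang2}. Those results leave the normalisations of three independent solutions to be fitted to data. For heavy quarks the normalisations are calculable, and there is no prediction without them.

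In this paper we obtain the heavy quark spectrum and multiplicity at NNDL accuracy, with no free parameter. The main results are the evolution equations~\eqref{eq:main} and their closed solution for the first moment, Eqs.~\eqref{eq:ng} and~\eqref{eq:nl}. The spectrum can be matched so that it keeps the NNLL accuracy of Ref.~\cite{RUZ} at finite $x$. We take as given collinear factorisation, the soft factorisation of Marchesini and Mueller~\cite{MarchesiniMueller}, and the usual expansion by regions~\cite{regions}. The rest is derived from these and from published one- and two-loop functions. Combining DGLAP and BFKL information is a familiar idea in spacelike evolution~\cite{ABF}. Fixing timelike double logarithms from low-order data goes back to Ref.~\cite{Vogt}, and our three-component equation has the structure found in Ref.~\cite{CCSZ}. We do not need to assume that three operators close under evolution.

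We describe the two limits of the spectrum in Sec.~\ref{sec:limits} and construct the resummed solution in Sec.~\ref{sec:setup}. Results for the spectrum are given in Sec.~\ref{sec:results}, those for multiplicities in Sec.~\ref{sec:mult}, and conclusions in Sec.~\ref{sec:conc}. Appendix~\ref{app} contains the fixed-order ingredients and four comparisons with published results that are not used as input.

\section{Collinear and soft limits of the spectrum}
\label{sec:limits}

This Section defines the observables and states the factorisation properties on which the derivation rests.

\subsection{Definitions and logarithmic counting}

We call the heavy quark $b$ and set $a=\as(Q)/4\pi$ and $a_m=\as(m)/4\pi$. The coupling is the $\overline{\rm MS}$ one with $\nf$ flavours, including $b$, and $T_F=\frac12$. A dot denotes $d/dL$ at fixed $m$, so that $\dot a=-\beta_0a^2+\dots$ with $\beta_0=\frac{11}{3}C_A-\frac23\nf$.

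We consider two colour-singlet sources of mass $Q$. The first, $r=q$, is a vector current, with the result averaged over the $\nf$ flavours of the current. The second, $r=g$, is a scalar coupled to $G_{\mu\nu}G^{\mu\nu}$. We write $C_q=C_F$ and $C_g=C_A$. A $b$ quark of energy $E=m\cosh\eta$ in the rest frame of the source has $x=2E/Q$. We define the moments per hemisphere
\begin{equation}
F_r(\w,L)=\frac12\Big(\frac mQ\Big)^{\w}\Big\langle\sum_{b}\varphi_\w(\eta)\Big\rangle_r,
\qquad
\varphi_\w(\eta)=\frac{\sinh[(1+\w)\eta]}{\sinh\eta},
\end{equation}
where the average is normalised to the total rate. These are the analogue of Nachtmann moments~\cite{Nachtmann}. For $E\gg m$ one has $(m/Q)^\w\varphi_\w\to x^\w$, so they reduce to Mellin moments with $N=1+\w$.

We denote by $F_l$ the moment for a light-flavour current, and define $F_{\rm ns}$ by
\begin{equation}
F_q=F_l+\frac{F_{\rm ns}}{2\nf}.
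\label{eq:ns}
\end{equation}
Since $\varphi_0=1$, the multiplicities are $n_g=F_g(0,L)$ and $n_l=F_l(0,L)$. Thus $2n_l$ is the mean number of secondary $b\bar b$ pairs per light-quark event in $e^+e^-$ annihilation, and $2n_g$ is the mean number in $H\to gg$. Corrections suppressed by powers of $m/Q$ are dropped throughout.

We count $a\sim\varepsilon^2$ and $\w\sim1/L\sim\varepsilon$, which treats $\ln x$ and $L$ as equally large. A monomial $a_m^n\w^kL^j$ is then of order $\varepsilon^{2n+k-j}$. The DL, NDL and NNDL terms of $F_g$ and $F_l$ are those of order $\varepsilon$, $\varepsilon^2$ and $\varepsilon^3$.

\subsection{Collinear limit}

For $m/Q\to0$ at fixed $x$, the Mellin moments of the two spectra are
\begin{equation}
A=\begin{pmatrix}A_q\\A_g\end{pmatrix}=HD,\qquad
D=\begin{pmatrix}D_\Sigma/2\nf\\D_g\end{pmatrix},\qquad
\dot D=\big(a\gamma^{(0)}+a^2\gamma^{(1)}+\dots\big)D .
\end{equation}
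Here $D_\Sigma$ and $D_g$ are the singlet and gluon FFs at the scale $Q$, and $H=1+ac+\dots$ is the matrix of coefficient functions divided by the total rates. In all matrices the first index labels the parent, so that $\gamma_{gq}$ describes $g\to q$. It follows that
\begin{equation}
\dot A=\big(a\gamma^{(0)}+a^2K^{(1)}+\dots\big)A,\qquad
K^{(1)}=\gamma^{(1)}+[c,\gamma^{(0)}]-\beta_0c .
\label{eq:K}
\end{equation}
The one-loop gluon initial condition vanishes at the scale $m$~\cite{MeleNason}. With $d_b^{(1)}$ the one-loop quark initial condition, which vanishes at $\w=0$, we have
\begin{equation}
A\big|_{L=0}=\frac1{2\nf}\begin{pmatrix}1+a_m(c_{qq}+d_b^{(1)})\\ a_mc_{gq}\end{pmatrix}+O(a_m^2).
\label{eq:A0}
\end{equation}
The coefficient of $a_m^n$ in $A$ is a polynomial in $L$ of degree at most $n$. Eqs.~\eqref{eq:K} and~\eqref{eq:A0} fix the coefficients of $L^n$ and $L^{n-1}$, which make up the NLL approximation.

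Inserting the expansions of Appendix~\ref{app:coll} into Eq.~\eqref{eq:K} gives
\begin{align}
K^{(1)}_{rg}&=C_rC_A\Big(-\frac{32}{\w^3}+\frac{176}{3\w^2}\Big)+\frac{k_r}{\w}+O(1),\notag\\
K^{(1)}_{rq}&=\delta_{rq}K^{(1)}_{\rm ns}+C_r\nf\Big(-\frac{32}{3\w^2}+\frac{64}{3\w}\Big)+\nf k'_r+O(\w).
\label{eq:K1}
\end{align}
The non-singlet kernel $K^{(1)}_{\rm ns}=\gamma^{(1)}_+-\beta_0c_{qq}$ is regular at $\w=0$, and
\begin{align}
k_q&=C_F\Big[\big(32\zeta_2-\tfrac{104}{3}\big)C_A+(20-32\zeta_2)C_F-\tfrac{28}{3}\nf\Big],
&k'_q&=-\tfrac{730}{27}C_F,\notag\\
k_g&=-\tfrac{92}{9}C_A\nf-\tfrac{88}{9}C_F\nf,
&k'_g&=4C_F-\big(\tfrac{94}{27}+\tfrac{16}{3}\zeta_2\big)C_A-\tfrac{28}{9}\nf .
\end{align}

\subsection{Soft limit}

For $m/Q\to0$ at fixed $\eta$, the $b$ quark belongs to a soft pair radiated by much harder partons. This contribution starts at order $a^2$. Collinear splittings of the hard partons leave their soft current unchanged, so each further order brings only one logarithm. The coefficient of $a_m^n$ therefore has degree at most $n-2$ in $L$.

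The terms of highest degree, which we call the LL soft terms, obey a linear equation~\cite{MarchesiniMueller,MarchesiniOnofri} that also holds at finite $N_c$~\cite{CaronHuot}. If ${\cal N}_{ij}(p)$ is the distribution of $b$ quarks of momentum $p$ radiated by a dipole with null directions $e_i=(1,\hat e_i)$ and $e_j$, then
\begin{equation}
\dot{\cal N}_{ij}=2C_Aa\int\frac{d\Omega_k}{4\pi}\,
\frac{e_i\cdot e_j}{(e_i\cdot e_k)(e_k\cdot e_j)}\,
\big({\cal N}_{ik}+{\cal N}_{kj}-{\cal N}_{ij}\big).
\label{eq:dipole}
\end{equation}
Our moments diagonalise this equation. Indeed, with $z=(1,\hat z)$,
\begin{equation}
\varphi_\w(\eta)=(1+\w)\int\frac{d\Omega_z}{4\pi}\Big(\frac{p\cdot z}{m}\Big)^{-2-\w}.
\end{equation}
The integral of ${\cal N}_{ij}(p)\,(p\cdot z)^{-2-\w}$ over $p$ is Lorentz invariant, of degree $-2-\w$ in $z$, and of degree zero in $e_i$ and $e_j$. It is therefore proportional to $[e_i\cdot e_j/(e_i\cdot z\;e_j\cdot z)]^{1+\w/2}$. For $-2<{\rm Re}\,\w<0$ this is an eigenfunction of the BFKL kernel in Eq.~\eqref{eq:dipole}~\cite{Lipatov}, with eigenvalue
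\begin{equation}
\chi=2\psi(1)-\psi\big(-\tfrac\w2\big)-\psi\big(1+\tfrac\w2\big)=-\frac2\w+O(\w^2).
\end{equation}
Let $B_r$ be the integral of the soft distribution with weight $\frac12\varphi_\w$, continued analytically in $\w$. Its LL terms are then
\begin{equation}
B_r^{\rm LL}=a_m^2\,C_r\,B_0(\w)\exp\Big[2C_A\chi\int_0^LdL'\,a\Big],
\qquad
B_0=-\frac{32}{3\w^3}+\frac{8}{3\w^2}+\frac{4}{3\w}+O(1).
\label{eq:B}
\end{equation}
The lowest-order function $B_0$ is computed in Appendix~\ref{app:soft}.

\subsection{Combination of the two limits}

At each order, and up to power corrections, the spectrum is the sum of its collinear and soft limits minus their common limit. In the variable $\eta$, this common limit is a polynomial $P(\eta,L)$, which describes the region $m/Q\ll x\ll1$. The remainders are localised at $x\sim1$ and at $\eta\sim1$, and their moments are regular at $\w=0$. So is $(m/Q)^\w\int_0^{L/2}d\eta\,e^{\w\eta}P$, whose upper and lower endpoints give the pole terms of $A$ and of $(m/Q)^\w B$ respectively. Hence, near $\w=0$,
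\begin{equation}
F=A+e^{-\w L/2}B,\qquad\text{with $F$ regular at $\w=0$.}
\label{eq:dec}
\end{equation}
For fixed $\w>0$ the second term is a power correction, and the FF formalism omits it. At $\w=0$ it is unsuppressed, and it cancels the divergence met in Ref.~\cite{RUZ}.

Soft radiation does not depend on the flavour of the current, so $F_{\rm ns}$ has no soft term and no pole at $\w=0$. Its NLL approximation omits only terms $a_m^nL^j$ with $j\le n-2$, which are $O(\varepsilon^4)$.

\section{Setup of the resummation}
\label{sec:setup}

We first show that the information collected above determines $F$ at NNDL accuracy. We then construct a function that incorporates it.

\subsection{Uniqueness}
\label{sec:unique}

Let $F^*$ be another series of the form~\eqref{eq:dec}, regular at $\w=0$ and with the same bounds on the degrees in $L$. Suppose that it has the same NLL collinear terms and the same LL soft terms as $F$. We claim that
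\begin{equation}
F-F^*=O(\varepsilon^4).
\label{eq:unique}
\end{equation}

The difference vanishes at orders $a_m^0$ and $a_m$. For $n\ge2$, the coefficient of $a_m^n$ is $\Delta=P_1+e^{-\w L/2}P_2$. Here $P_1$ and $P_2$ are polynomials in $L$ of degree at most $n-2$ and $n-3$, with $P_2=0$ for $n=2$. Therefore
\begin{equation}
\partial_L^{\,n-1}\Big(\partial_L+\frac\w2\Big)^{n-2}\Delta=0 .
\end{equation}
This equation has order $2n-3$, has coefficients polynomial in $\w$, and is invariant under $\w\to t\w$, $L\to L/t$. Its solution is
\begin{equation}
\Delta(\w,L)=\sum_{i=0}^{2n-4}\partial_L^i\Delta(\w,0)\;L^i\,\phi_i(\w L),
\end{equation}
with entire functions $\phi_i$. The initial values are regular at $\w=0$, because $\Delta$ is. Every monomial $\w^kL^j$ in $\Delta$ thus has $j-k\le2n-4$, which proves Eq.~\eqref{eq:unique}.

The splitting of $\Delta$ into $P_1$ and $P_2$ is unique, and $\w L$ is of order $\varepsilon^0$. Eq.~\eqref{eq:unique} therefore holds for the collinear and soft parts separately.

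\subsection{An evolution equation with both limits}

We introduce an auxiliary function $\sigma$ and define $F^*$ by
\begin{align}
\dot F^*&=RF^*+u\,\sigma,& R&=aR^{(0)}+a^2R^{(1)},& u&=u^{(0)}+au^{(1)},\notag\\
\dot\sigma&=\Big(aw-\frac\w2\Big)\sigma+vF^*,& v&=(a^2v_q,\;a),& w&=2C_A\Big(\chi+\frac2\w\Big).
\label{eq:sys}
\end{align}
Here $u$ is a column vector with $u_r^{(0)}=2C_r$, the quantities $u^{(1)}_r$ and $v_q$ are constants, and $w=O(\w^2)$. At $L=0$ we set $F^*$ equal to the terms displayed in Eq.~\eqref{eq:A0}, and $\sigma=a_m^2\sigma_0(\w)$.

For $\w\neq0$, the substitution $F^*=A^*+V\sigma_B$, $\sigma=TA^*+\sigma_B$ decouples the system into
\begin{equation}
\dot A^*=(R+uT)A^*,\qquad
\dot\sigma_B=\Big(aw-\frac\w2+vV\Big)\sigma_B,
\label{eq:decoupled}
\end{equation}
provided that the row vector $T$ and the column vector $V$ satisfy
\begin{equation}
\dot T+T(R+uT)=\Big(aw-\frac\w2\Big)T+v,\qquad
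\dot V+V\Big(aw-\frac\w2+vV\Big)=RV+u .
\label{eq:riccati}
\end{equation}
Both equations have solutions in powers of $a$, since each new coefficient appears multiplied by $\w/2$. The series begin as $V=-2u^{(0)}/\w+O(a)$ and $T=aT^{(1)}+a^2T^{(2)}+\dots$, and the substitution is invertible because $T=O(a)$.

The kernel $R+uT$ agrees with Eq.~\eqref{eq:K} through order $a^2$ if we choose
\begin{equation}
R^{(0)}=\gamma^{(0)}-u^{(0)}T^{(1)},\qquad
R^{(1)}=K^{(1)}-u^{(0)}T^{(2)}-u^{(1)}T^{(1)}.
\label{eq:R}
\end{equation}
With this choice, Eq.~\eqref{eq:riccati} gives
\begin{equation}
T^{(1)}=\Big(0,\;\frac2\w\Big),\qquad
T^{(2)}=\Big(\frac{2v_q}{\w}-\frac{4\gamma^{(0)}_{gq}}{\w^2},\;\;
\frac{4\big(\beta_0+w-\gamma^{(0)}_{gg}\big)}{\w^2}\Big).
\end{equation}
The growth rate of $\sigma_B$ is $-\w/2+2C_A\chi a+O(a^2)$, as required by Eq.~\eqref{eq:B}. Its initial value is
\begin{equation}
\sigma_B\big|_{L=0}=a_m^2\Big[\sigma_0-\frac{1}{2\nf}\Big(\frac{2c_{gq}}{\w}+T^{(2)}_q\Big)\Big]+O(a_m^3).
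\end{equation}
As this is of order $a_m^2$, $A^*$ satisfies Eq.~\eqref{eq:A0}. Moreover $V\sigma_B=e^{-\w L/2}B^*$, where $B^*$ has degree at most $n-2$ at order $a_m^n$. The LL terms of $B^*$ equal Eq.~\eqref{eq:B}, for both sources, if
\begin{equation}
\sigma_0=-\frac\w4B_0+\frac{c_{gq}+v_q}{\nf\,\w}-\frac{2\gamma^{(0)}_{gq}}{\nf\,\w^2}.
\label{eq:sigma0}
\end{equation}

\subsection{Cancellation of the poles}

It remains to show that $F^*$ is regular at $\w=0$. This is the case if $R^{(0)}$, $R^{(1)}$ and $\sigma_0$ are, since each order of $F^*$ is then an iterated integral of regular functions.

The subtraction in $R^{(0)}$ removes the only poles of $\gamma^{(0)}$, which are $4C_r/\w$. For $R^{(1)}$ we need
\begin{align}
u^{(0)}_rT^{(2)}_g&=C_rC_A\Big[-\frac{32}{\w^3}+\frac{176}{3\w^2}-\frac8\w\Big(\frac{67}{9}-4\zeta_2\Big)\Big]+O(1),\notag\\
u^{(0)}_rT^{(2)}_q&=C_r\Big[-\frac{32\nf}{3\w^2}+\frac1\w\Big(4v_q+\frac{104}{9}\nf\Big)-\frac{356}{27}\nf\Big]+O(\w).
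\end{align}
Comparison with Eq.~\eqref{eq:K1} shows that all ten pole coefficients of $R^{(1)}$ vanish for the following values of the three constants:
\begin{align}
v_q&=\tfrac{22}{9}\nf,\notag\\
u^{(1)}_q&=C_F\Big[\tfrac{112}{9}C_A+(10-16\zeta_2)C_F-\tfrac{14}{3}\nf\Big],\notag\\
u^{(1)}_g&=\big(\tfrac{268}{9}-16\zeta_2\big)C_A^2-\tfrac{46}{9}C_A\nf-\tfrac{44}{9}C_F\nf .
\label{eq:u}
\end{align}
At $\w=0$ the quark column becomes $R^{(1)}_{rq}=\delta_{rq}K^{(1)}_{\rm ns}+2\nf j_r$, with
\begin{equation}
j_q=-\tfrac{187}{27}C_F,\qquad
j_g=2C_F+\big(\tfrac{131}{27}-\tfrac83\zeta_2\big)C_A-\tfrac{14}{9}\nf .
\label{eq:j}
\end{equation}
No freedom is left in Eq.~\eqref{eq:sigma0}. Up to $O(\w)$, its three terms give
\begin{align}
\sigma_0&=\Big(\frac{8}{3\w^2}-\frac{2}{3\w}-\frac13\Big)
+\Big(-\frac{20}{9\w}+9-\frac43\zeta_2\Big)
+\Big(-\frac{8}{3\w^2}+\frac{26}{9\w}-\frac{89}{27}\Big)\notag\\
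&=\frac{145}{27}-\frac43\zeta_2 .
\end{align}
Both poles cancel. Thus $F^*$ meets every condition of Sec.~\ref{sec:unique}, and it equals $F$ at NNDL accuracy.

\section{Results for the spectrum}
\label{sec:results}

We now remove the non-singlet part using Eq.~\eqref{eq:ns} and expand in $\varepsilon$. One has $F_l,F_g=O(\varepsilon)$ and $\sigma=O(\varepsilon^2)$. Under iteration of Eq.~\eqref{eq:sys}, a term of order $\varepsilon^p$ in $F$ feeds $\sigma$ at order $\varepsilon^{p+1}$ or higher, and this feeds $F$ at order $\varepsilon^p$ or higher. It is therefore enough to keep $\dot F$ through $\varepsilon^4$ and $\dot\sigma$ through $\varepsilon^5$, and one-loop running suffices. The NNDL spectra are the solution of
\begin{equation}
\boxed{\begin{aligned}
\dot F_g&=a\Big[-\tfrac{11}{3}C_A-\tfrac23\nf+\big(\tfrac{67}{9}-4\zeta_2\big)C_A\w\Big]F_g
+a\nf\big(\tfrac43-\tfrac{13}{9}\w\big)F_l\\
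&\quad+\big(2C_A+au_g^{(1)}\big)\sigma
+a\big(\tfrac23-\tfrac{13}{18}\w+\tfrac{89}{108}\w^2\big)F_{\rm ns}+a^2j_g,\\
\dot F_l&=aC_F\Big[\big(-3+\tfrac72\w\big)F_g+\big(\tfrac52-4\zeta_2\big)\w F_l\Big]
+\big(2C_F+au_q^{(1)}\big)\sigma+a^2j_q,\\
\dot\sigma&=-\tfrac12\w\sigma+aF_g+\tfrac{11}{9}a^2\,(1+2\nf F_l).
\end{aligned}}
\label{eq:main}
\end{equation}
The constants are given in Eqs.~\eqref{eq:u} and~\eqref{eq:j}, and $F_{\rm ns}=1+C_F(\frac52-4\zeta_2)\,a_m\w L$. The initial conditions at $L=0$ are
\begin{equation}
F_g=a_m\Big[-\tfrac73+\big(\tfrac92-\tfrac23\zeta_2\big)\w\Big],\qquad
F_l=0,\qquad
\sigma=a_m^2\big(\tfrac{145}{27}-\tfrac43\zeta_2\big).
\label{eq:init}
\end{equation}
These are boundary values of an expansion valid at large $L$, so they need not be positive.

The result can be extended to all $x$. If the full $\w$ dependence is kept in Eqs.~\eqref{eq:R} and~\eqref{eq:A0}, the solution is also NLL accurate at every $N$, and $\sigma_0$ is still needed only at $\w=0$. To reach NNLL accuracy, one adds the terms $a_m^nL^{n-2}$ of $A-A^*$, transformed to $x$ space and restricted to $x>m/Q$. They follow from the NNLL solutions of Eqs.~\eqref{eq:K} and~\eqref{eq:decoupled}. By the last remark of Sec.~\ref{sec:unique} they are $O(\varepsilon^4)$, so the NNDL terms are unaffected. The matched spectrum is NNLL accurate at finite $x$, is NNDL accurate at small $x$, and has a finite integral.

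The DL approximation shows what the resummation does. At order $\varepsilon$ the coupling is fixed, and Eq.~\eqref{eq:main} reduces to $\dot F_g=2C_A\sigma+\frac23a$ and $\dot\sigma=-\frac12\w\sigma+aF_g$, with vanishing initial values. With $S=(1+32C_Aa/\w^2)^{1/2}$, the solution is
\begin{equation}
F_g^{\rm DL}=\frac{\w}{6C_A}\left[\frac{(S+1)^2}{4S}\,e^{\w(S-1)L/4}-1-\frac{(S-1)^2}{4S}\,e^{-\w(S+1)L/4}\right].
\label{eq:DL}
\end{equation}
The first two terms form the collinear part, and the third is the soft part. Beyond the one-loop term $\frac23aL$, this is the moment of
\begin{equation}
x\frac{dn_g}{dx}=\frac23a\sum_{p\ge2}(4C_Aa)^{p-1}\,\frac{(L-2\ell)^p}{p!}\,\frac{\ell^{\,p-2}}{(p-2)!},
\qquad 0<\ell\equiv\ln\frac1x<\frac L2 .
\label{eq:DLx}
\end{equation}
Eq.~\eqref{eq:DLx} is the small-$x$ LL FF evaluated at the scale $x^2Q^2$, as expected from angular ordering~\cite{AO}. The scale $xQ^2$ used in Ref.~\cite{RUZ} replaces $L-2\ell$ by $L-\ell$, which multiplies the integral by the factor $2^{p-1}$ found there. Note also that all powers of $L$ down to $L^0$ occur at each order. NNLL evolution retains only the highest three, so from order $\as^3$ onwards it misses even some DL terms.

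Since the collinear part is determined separately, the $\overline{\rm MS}$ initial conditions follow from $D=H^{-1}A$ at $L=0$. The leading resummed coefficient functions for the scalar source are~\cite{KVY}
\begin{equation}
H_{gg}=\frac1{\sqrt S},\qquad
H_{gq}=\frac{\nf\w}{3C_A}\Big(\sqrt S-1-\frac{1}{\sqrt S}\ln\frac{1+S}{2}\Big).
\end{equation}
At order $\varepsilon$ we have $A_g=H_{gg}D_g+H_{gq}/2\nf$. Using Eq.~\eqref{eq:DL} we obtain
\begin{equation}
D_g(\w,m)=\frac{\w}{6C_A}\left[\frac{(1+S)^2}{4\sqrt S}-S+\ln\frac{1+S}{2}\right]
=-\frac{128}{9}\frac{C_A^2a_m^3}{\w^5}+768\,\frac{C_A^3a_m^4}{\w^7}+\dots
\label{eq:Dini}
\end{equation}
The double logarithm cancels at two loops, in agreement with Ref.~\cite{Mitov}. It is present at three loops, where we predict the term $-\frac{16}{27}C_A^2a_m^3\,x^{-1}\ln^4x$. The initial condition is thus itself in need of resummation at small $x$.

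\section{Heavy quark multiplicities in quark and gluon jets}
\label{sec:mult}

At $\w=0$, Eq.~\eqref{eq:main} can be solved in closed form to the accuracy required. We define
\begin{equation}
\lambda=\sqrt{2C_Aa},\quad f=\frac{C_F}{C_A},\quad \nu=\frac{\nf}{3C_A},\quad
\kappa=2f\nu,\quad \delta=\nu-\kappa,\quad \bar\beta=\frac{11}{6}-\nu,
\end{equation}
so that $\dot\lambda=-\frac12\bar\beta\lambda^3$. With $\lambda_m=\sqrt{2C_Aa_m}$, the integrals $I_k=\int_0^LdL'\,\lambda^k$ are
\begin{equation}
I_1=\frac{2}{\bar\beta}\Big(\frac1\lambda-\frac1{\lambda_m}\Big),\quad
I_2=\frac{2}{\bar\beta}\ln\frac{\lambda_m}{\lambda},\quad
I_3=\frac{2}{\bar\beta}(\lambda_m-\lambda),\quad
I_4=\frac{\lambda_m^2-\lambda^2}{\bar\beta}.
\end{equation}
In terms of $G=3C_An_g$, $X=6C_A^2\sigma/\lambda$ and $Z=1+2\nf n_l$, and up to terms beyond NNDL, the system reads
\begin{align}
\dot G&=\lambda(1+U_g\lambda^2)X-\big(\tfrac{11}{6}+\nu\big)\lambda^2G+\lambda^2(1+J\lambda^2)Z,\notag\\
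\dot X&=\lambda G+\tfrac12\bar\beta\lambda^2X+\tfrac{11}{6}\lambda^3Z,\notag\\
\dot Z&=\kappa\Big[\lambda(1+U_q\lambda^2)X-\tfrac32\lambda^2G-\tfrac{187}{36}\lambda^4Z\Big],
\label{eq:GXZ}
\end{align}
where $U_r=u_r^{(1)}/(4C_rC_A)$ and $J=3j_g/(4C_A)$. The initial values are $G=-\frac72\lambda_m^2$, $X=(\frac{145}{18}-2\zeta_2)\lambda_m^3$ and $Z=1$.

As for light hadrons~\cite{Wang2}, there are a growing, a decaying and a slowly varying solution. The growing one is
\begin{equation}
(G,X,Z)_+=\Big(1,\;1+x_1\lambda+x_2\lambda^2,\;\kappa(1+r_1\lambda+r_2\lambda^2)\Big)\,e^{I_1+\Gamma_2I_2+\Gamma_3I_3}.
\end{equation}
The terms of order $\lambda^2$ and $\lambda^3$ in Eq.~\eqref{eq:GXZ} require
\begin{align}
\Gamma_2-x_1&=-\tfrac{11}{6}-\delta,&\Gamma_3-x_2&=U_g+\kappa r_1,\notag\\
\Gamma_2+x_1&=\tfrac12\bar\beta,&\Gamma_3+x_2&=(\bar\beta-\Gamma_2)x_1+\tfrac{11}{6}\kappa,\notag\\
r_1&=x_1-\Gamma_2-\tfrac32,&r_2&=x_2-\Gamma_3+U_q+x_1r_1 .
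\label{eq:fast}
\end{align}
The decaying solution follows from the symmetry $\lambda\to-\lambda$, $X\to-X$. Substitution in the same way gives the slow solution,
\begin{gather}
(G,X,Z)_0=\big(-\delta\lambda^2,\;-\lambda+\xi\lambda^3,\;1\big)\,e^{-\kappa I_2+\kappa hI_4},\notag\\
\xi=U_g-J-\delta(\nu+\delta),\qquad h=\xi-U_q+\tfrac32\delta-\tfrac{187}{36}.
\label{eq:slow}
\end{gather}
We write the coefficients of the growing and decaying solutions as $\frac12(\pm\lambda_m+\rho_1\lambda_m^2\pm\rho_2\lambda_m^3)$, and that of the slow one as $1+\kappa\rho_0\lambda_m^2$. The initial values of $G$, $Z$ and $X$ then impose
\begin{equation}
\rho_1-\delta=-\tfrac72,\qquad \rho_0+\rho_1+r_1=0,\qquad
\rho_2+x_1\rho_1+x_2+\xi-\kappa\rho_0=\tfrac{145}{18}-2\zeta_2 .
\label{eq:rho}
\end{equation}

To state the result, let $\Phi=I_1+\Gamma_3I_3$ and
\begin{align}
{\cal S}&=\lambda_me^{\Gamma_2I_2}\Big[(1+\rho_2\lambda_m^2)\sinh\Phi+\rho_1\lambda_m\cosh\Phi\Big],\notag\\
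{\cal C}&=\lambda_me^{\Gamma_2I_2}\Big[(1+\rho_2\lambda_m^2)\cosh\Phi+\rho_1\lambda_m\sinh\Phi\Big].
\end{align}
The NNDL heavy quark multiplicities per hemisphere are
\begin{align}
n_g&=\frac1{3C_A}\Big[{\cal S}-\delta\lambda^2e^{-\kappa I_2}\Big],
\label{eq:ng}\\
n_l&=\frac{C_F}{3C_A^2}\Big[(1+r_2\lambda^2)\,{\cal S}+r_1\lambda\,{\cal C}\Big]
+\frac{1}{2\nf}\Big[(1+\kappa\rho_0\lambda_m^2)\,e^{-\kappa I_2+\kappa hI_4}-1\Big].
\label{eq:nl}
\end{align}
Solving Eqs.~\eqref{eq:fast}--\eqref{eq:rho}, and giving in brackets the values for QCD with $\nf=5$, we find
\begin{align}
\Gamma_2&=-\tfrac{11}{24}-\tfrac14\nu-\tfrac12\delta&&[-0.628],\notag\\
\Gamma_3&=\tfrac{6103}{1152}-2\zeta_2-\tfrac{245}{96}\nu+\tfrac34\delta+\tfrac{3}{32}\nu^2+\tfrac14\nu\delta-\tfrac38\delta^2&&[0.672],\notag\\
r_1&=\tfrac13+\delta&&[0.395],\notag\\
r_2&=-\tfrac{31}{8}+4\zeta_2+\big(\tfrac52-4\zeta_2\big)f+\tfrac74\nu+\tfrac1{24}\delta-\tfrac54\nu\delta+\tfrac32\delta^2&&[1.829],\notag\\
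h&=-\tfrac92-2\zeta_2+4(\zeta_2-1)f+\tfrac43\nu+\tfrac{10}{3}\delta-\nu\delta-\delta^2&&[-5.735],\notag\\
\rho_0&=\tfrac{19}{6}-2\delta&&[3.043],\notag\\
\rho_1&=-\tfrac72+\delta&&[-3.438],\notag\\
\rho_2&=\tfrac{12913}{1152}-2\zeta_2+\tfrac32f+\tfrac{161}{96}\nu-\tfrac{31}{8}\delta-\tfrac3{32}\nu^2+\tfrac{15}{8}\delta^2&&[9.257].
\end{align}
The first five constants describe growth rates and quark-to-gluon ratios. They do not depend on which particle is counted, and they belong to the known theory of hadron multiplicities~\cite{KVY,Wang2}. The $\rho_i$ are specific to heavy quarks. Of these, $\rho_0$ and $\rho_1$ enter at NDL, while $\rho_2$ is new and completes the NNDL prediction.

Iterating Eq.~\eqref{eq:main} at $\w=0$ gives the truncated solutions. Keeping the three highest powers of $L$ at each order,
\begin{align}
n_l&=a_m^2C_F\Big\{\tfrac29L^3-\tfrac{19}{9}L^2+\big(\tfrac{292}{27}-\tfrac83\zeta_2\big)L\Big\}
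+a_m^3C_F\Big\{\tfrac1{45}C_AL^5-\big(\tfrac76C_A-\tfrac2{27}\nf\big)L^4\notag\\
&\quad+\Big[\big(\tfrac{413}{27}-\tfrac{16}{9}\zeta_2\big)C_A+\tfrac{16}{9}(1-\zeta_2)C_F-\tfrac{76}{81}\nf\Big]L^3\Big\}+\dots,
\label{eq:nltrunc}\\
n_g&=a_m\big(\tfrac23L-\tfrac73\big)
+a_m^2\Big\{\tfrac29C_AL^3-\tfrac{32}{9}C_AL^2+\Big[\big(\tfrac{652}{27}-\tfrac{16}{3}\zeta_2\big)C_A+2C_F\Big]L\Big\}\notag\\
&\quad+a_m^3\Big\{\tfrac1{45}C_A^2L^5-\big(\tfrac{65}{54}C_A^2-\tfrac1{27}C_A\nf-\tfrac2{27}C_F\nf\big)L^4\notag\\
&\quad+\Big[\big(\tfrac{1745}{81}-\tfrac{32}{9}\zeta_2\big)C_A^2+\tfrac23C_AC_F-\tfrac{68}{81}C_A\nf-\tfrac{40}{27}C_F\nf\Big]L^3\Big\}+\dots
\end{align}
These are predictions for the small-mass limit of fixed-order calculations with a massive $b$ quark.

We close this Section with the dependence on the initial scale. Without loss of accuracy, $\lambda_m$ may be replaced by its value at a scale $\mu_0$ of order $m$, and the integrals $I_k$ may start at $L_0=\ln(\mu_0^2/m^2)$. Re-expanding the three coefficients gives
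\begin{equation}
\rho_0\to\rho_0-L_0,\qquad \rho_1\to\rho_1+L_0,\qquad
\rho_2\to\rho_2+\big(\rho_1+\Gamma_2+\tfrac12\bar\beta\big)L_0+\tfrac12L_0^2 .
\end{equation}
The large values of the $\rho_i$ come mostly from the choice $\mu_0=m$. For $L_0=\frac72$, where the one-loop term of $n_g$ vanishes, they become $\rho_0=-0.46$, $\rho_1=0.06$ and $\rho_2=3.39$. For bottom quarks, taking $\as(\mu_0)\simeq0.145$, the term in $\rho_2$ then raises the coefficient of the growing solution by a little over $20\%$. This indicates the size of the new correction, but it is not an uncertainty estimate.

\section{Conclusions and outlook}
\label{sec:conc}

We have extended the resummed description of heavy quark fragmentation to small $x$, where the NNLL result of Ref.~\cite{RUZ} loses its accuracy. The NLL collinear terms and the LL soft terms, together with regularity at $N=1$, determine three towers of double logarithms to all orders. Eqs.~\eqref{eq:main} and~\eqref{eq:init} resum them and can be matched to NNLL evolution. Their first moment gives the number of heavy quarks in quark and gluon jets at NNDL accuracy, in terms of $\as$ and $m$ alone. These expressions provide a benchmark for the treatment of $g\to b\bar b$ in parton showers.

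Our results hold at leading power and for colour-singlet sources, and we have made no numerical study. At LEP energies $L\simeq6$ for bottom quarks, and successive terms in Eq.~\eqref{eq:nltrunc} largely cancel. A comparison with data will therefore require matching to the exact order-$\as^2$ rate. Jets at hadron colliders will require the corresponding hard and soft functions.

The argument of Sec.~\ref{sec:unique} also shows how to go further. If the NNLL collinear terms are imposed on a function of the form~\eqref{eq:dec}, the degree of $P_1$ drops by one, and the fourth tower is fixed with no further soft input. The necessary ingredients exist, but we have not evaluated that tower.

\appendix
\section{Fixed-order ingredients and validation}
\label{app}

\subsection{Splitting and coefficient functions}
\label{app:coll}

The one- and two-loop timelike splitting functions~\cite{FP,ESW}, with the parent as first index, have the following expansions about $N=1$:
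\begin{align}
\gamma^{(0)}_{qq}&=C_F\big(\tfrac52-4\zeta_2\big)\w+O(\w^2),\qquad
\gamma^{(0)}_{qg}=C_F\Big(\frac4\w-3+\frac72\w\Big)+O(\w^2),\notag\\
\gamma^{(0)}_{gq}&=\nf\big(\tfrac43-\tfrac{13}{9}\w+\tfrac{89}{54}\w^2\big)+O(\w^3),\notag\\
\gamma^{(0)}_{gg}&=\frac{4C_A}{\w}-\tfrac{11}{3}C_A-\tfrac23\nf+C_A\big(\tfrac{67}{9}-4\zeta_2\big)\w+O(\w^2),\notag\\
\gamma^{(1)}_{qq}&=\gamma^{(1)}_++C_F\nf\Big(-\frac{80}{9\w}+\frac{634}{27}\Big)+O(\w),\notag\\
\gamma^{(1)}_{gq}&=C_A\nf\Big(-\frac{80}{9\w}+\frac{796}{27}-\frac{16}{3}\zeta_2\Big)+4C_F\nf+O(\w),\notag\\
\gamma^{(1)}_{qg}&=C_FC_A\Big(-\frac{32}{\w^3}+\frac{24}{\w^2}+\frac{68}{9\w}\Big)+O(1),\notag\\
\gamma^{(1)}_{gg}&=-\frac{32C_A^2}{\w^3}+\frac{8\,(11C_A^2+2C_A\nf-4C_F\nf)}{3\w^2}+\frac{92\nf(2C_F-C_A)}{9\w}+O(1).
\end{align}
The one-loop coefficient functions are expanded in Eqs.~(2.6)--(2.11) of Ref.~\cite{Vogt}. We add the transverse and longitudinal parts, and divide by the total rates $1+3C_Fa$ and $1+(\frac{73}{3}C_A-\frac{14}{3}\nf)a$. This gives
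\begin{align}
c_{qq}&=O(\w),&
c_{qg}&=C_F\Big(-\frac{8}{\w^2}+\frac{19}{2}-4\zeta_2\Big)+O(\w),\notag\\
c_{gq}&=\nf\Big[-\tfrac{14}{3}+\big(9-\tfrac43\zeta_2\big)\w\Big]+O(\w^2),&
c_{gg}&=C_A\Big(-\frac{8}{\w^2}+\frac{73}{6}-4\zeta_2\Big)+\frac73\nf+O(\w).
\end{align}
The term linear in $\w$ follows from the $x$-space expression~\cite{AMV}
\begin{equation}
c_{gq}(x)=\nf\Big\{2\big[x^2+(1-x)^2\big]\ln\big[x^2(1-x)\big]+4x-7x^2\Big\}.
\end{equation}

\subsection{Soft heavy quark production}
\label{app:soft}

Two back-to-back partons with directions $e_1$ and $e_2$ emit a gluon of momentum $k$ through the conserved current $j=e_1/(e_1\cdot k)-e_2/(e_2\cdot k)$. The gluon then decays to $b\bar b$. Let $Y$ be its rapidity, $\tau=k^2/(k^2+k_\perp^2)$ and $\beta^2=1-4m^2/k^2$. In the rest frame of $k$, let $\hat p$ be the direction of the $b$ quark and $\hat e_{1,2}$ those of the partons. In this frame $j$ is purely spatial, and its direction $\hat\jmath$ satisfies $(\hat\jmath\cdot\hat e_{1,2})^2=\tau$. The number of pairs per event is
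\begin{equation}
d{\cal N}=\Big(4C_ra\,\frac{d\tau}{\tau}\,dY\Big)\Big(\frac23a\,\frac{dk^2}{k^2}\Big)\,
\frac32\beta\Big[1-\beta^2(\hat p\cdot\hat\jmath)^2\Big]\frac{d\Omega_p}{4\pi}.
\end{equation}
The $b$ quark has transverse mass given by $m_\perp^2=z_1z_2k^2/\tau$, where $z_i=\frac12(1+\beta\,\hat p\cdot\hat e_i)$. Its rapidity $Y_b$ is uniformly distributed, and $E=m_\perp\cosh Y_b$.

Replacing $\varphi_\w$ by $(2E/m)^\w$ changes $B_0$ only by terms regular at $\w=0$. With $s=-\w/2$, the integral over $Y_b>0$ then gives
\begin{gather}
B_0=\frac83\,\frac{\Gamma(s)^2}{4\Gamma(2s)}\,M(s)+O(1),\qquad
M(s)=\int_{4m^2}^\infty\frac{dk^2}{k^2}\Big(\frac{m^2}{k^2}\Big)^s\int_0^1d\tau\,\tau^{s-1}\,W(\tau),\notag\\
W(\tau)=\frac32\beta\int\frac{d\Omega_p}{4\pi}\Big[1-\beta^2(\hat p\cdot\hat\jmath)^2\Big](z_1z_2)^{-s}.
\end{gather}
We need $M$ through order $s^0$. At $\tau=0$ one has $z_1=z_2=z$ and, with $\bar z=1-z$,
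\begin{equation}
W(0)=\frac32\int_0^1dz\,z^{-2s}\Big(z^2+\bar z^2+\frac{2m^2}{k^2}\Big)\,\theta(z\bar zk^2-m^2).
\end{equation}
The difference $W(\tau)-W(0)$ vanishes at $s=0$. It therefore contributes only through its $O(s)$ term at $\beta=1$, which multiplies the pole $1/s$ of the $k^2$ integral. After averaging over the azimuth about $\hat e_1$, the $\tau$-dependent part of $(\hat p\cdot\hat\jmath)^2$ is $\tau(6z_1^2-6z_1+1)$, and similarly for $\hat e_2$. Hence
\begin{equation}
\big[W(\tau)-W(0)\big]_{\beta=1}=3s\tau\int_0^1dz\,(6z^2-6z+1)\ln z+O(s^2)=-\frac{s\tau}{2}+O(s^2).
\end{equation}
Integrating over $k^2$ and $\tau$, and using $\int_0^1dz\,(z^2+\bar z^2)\ln^2(\bar z/z)=\frac23+\frac43\zeta_2$, we obtain, up to $O(s)$,
\begin{equation}
M(s)=\frac{3}{2s}\int_0^1dz\Big(\frac{\bar z}{z}\Big)^s\Big[\frac{z^2+\bar z^2}{s}+\frac{2z\bar z}{1+s}\Big]-\frac12
=\frac1{s^2}+\frac1{2s}+\zeta_2-\frac12 .
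\end{equation}
Together with $\Gamma(s)^2/[4\Gamma(2s)]=(1-\zeta_2s^2+\dots)/(2s)$, this gives $B_0$ as stated in Eq.~\eqref{eq:B}.

\subsection{Validation}

The construction in Sec.~\ref{sec:setup} is overdetermined, since twelve pole coefficients cancel with only three adjustable constants. We add four comparisons with results that were not used in it.

First, the small-mass limit of the exact order-$\as^2$ rate~\cite{Hoang} is
\begin{equation}
2n_l=C_FT_F\Big(\frac{\as}{\pi}\Big)^2\Big[\tfrac1{18}L^3-\tfrac{19}{36}L^2+\big(\tfrac{73}{27}-\tfrac23\zeta_2\big)L+O(1)\Big].
\end{equation}
It agrees with Eq.~\eqref{eq:nltrunc}. The term linear in $L$ tests the initial value of $\sigma$.

Second, Eq.~\eqref{eq:dec} requires the poles of $A_g$ at order $a_m^2$ and $L=0$ to be those of $-C_AB_0$. The two-loop coefficient function, Eq.~(2.8) of Ref.~\cite{Vogt}, contributes
\begin{equation}
\frac{c^{(2)}_{gq}}{2\nf}=C_A\Big(\frac{32}{3\w^3}-\frac{8}{3\w^2}-\frac{148}{27\w}\Big)+O(1).
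\end{equation}
This leaves $112\,C_Aa_m^2/(27\w)$ for the gluon initial condition. That is exactly the moment of the term $(\as/2\pi)^2\,56\,C_AT_F/(27x)$ found in Ref.~\cite{Mitov}.

Third, Eq.~\eqref{eq:riccati} predicts the highest poles of the three-loop kernel. Up to less singular terms, $T^{(3)}=\frac2\w\big[T^{(2)}(2\beta_0-\gamma^{(0)})-T^{(1)}K^{(1)}\big]$ and $K^{(2)}=u^{(0)}T^{(3)}+u^{(1)}T^{(2)}$, so that
\begin{align}
{\rm tr}\,K^{(2)}&=\frac{512C_A^3}{\w^5}
-\frac{1}{\w^4}\Big(\tfrac{4928}{3}C_A^3-\tfrac{128}{3}C_A^2\nf-256C_AC_F\nf\Big)\notag\\
&\quad+\frac1{\w^3}\Big[\big(\tfrac{15904}{9}-256\zeta_2\big)C_A^3+\tfrac{256}{3}C_A^2\nf-\tfrac{5888}{9}C_AC_F\nf+\tfrac{256}{9}C_F\nf^2\Big]+O(\w^{-2}).
\end{align}
To this accuracy the same quantity equals ${\rm tr}\,\gamma^{(2)}-\beta_0\,{\rm tr}\,(2c^{(2)}-c^2)$, where $c^{(2)}$ is the two-loop term of $H$. Evaluating it from Eq.~(7.2) of Ref.~\cite{KVY} and Eqs.~(2.6)--(2.11) of Ref.~\cite{Vogt} reproduces every colour structure. This tests $u_g^{(1)}$, the BFKL input and the running-coupling terms.

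Fourth, the slow solution tests $j_g$ and $u_q^{(1)}$. Restoring the non-singlet kernel, the $a^2$ coefficient of its growth rate for the flavour-averaged current is $4C_A^2\kappa h+\gamma_+^{(1)}|_{\w=0}$. For $\nf=5$ this is $-101.95-1.28=-103.2$. In the notation of Ref.~\cite{KVY}, the same growth rate is $P^T_{qq}-(C_F/C_A)P^T_{qg}$ at $N=1$, plus the logarithmic derivative of the normalised coefficient function $C_{T,q}+C_{L,q}$. Eqs.~(3.8), (4.5) and (5.4) of that paper give $-34.1-69.1=-103.2$.

\end{document}
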